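\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lingamma}{\Gamma_{\mathrm{lin}}}

\title[Essential Convexity and Convex Horn Formulas]{Essential Convexity and Convex Horn Formulas:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subseteq\R^n$ be a semi-algebraic relation. It is called \emph{essentially convex} if it contains all but finitely many points of each line segment whose endpoints lie in $S$. Bodirsky, Jonsson, and von Oertzen proved that $S$ is essentially convex exactly when it has a convex Horn definition, and that this definition can be chosen semi-linear if $S$ is semi-linear. We give a short and elementary proof of this theorem, in which the convex Horn definition is read off from an arbitrary quantifier-free definition of $S$. The same formula shows that a semi-linear relation either is Horn-DLR or fails to be essentially convex between two rational points. We thereby also obtain a short proof of the complexity dichotomy for semi-linear expansions of linear programming.
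\end{abstract}

\maketitle

\section{Introduction}

Systems of linear inequalities can be solved in polynomial time, and one would like to know which other constraints can be admitted without losing this property. In the language of constraint satisfaction, the question concerns expansions of the structure
\[
\lingamma=\big(\R;\ \{(x,y,z)\mid x+y=z\},\ \leq,\ \{1\}\big)
\]
by finitely many relations. Bodirsky, Jonsson, and von Oertzen~\cite{BJO} found the geometric property that matters here, which they named \emph{essential convexity}: a line segment between two points of the relation may leave the relation in finitely many points only. Their main theorem~\cite[Theorem~4.6]{BJO} says that a semi-algebraic relation has this property if and only if it is definable by a \emph{convex Horn formula}. They deduce that an expansion of $\lingamma$ by semi-linear relations has a constraint satisfaction problem in P if all its relations are essentially convex, and an NP-complete one otherwise. The semi-linear case goes back to their conference paper~\cite{BJO09}. Jonsson and Thapper~\cite{JT} later extended the dichotomy to all semi-linear languages that contain addition, using results of~\cite{BJO} as input; see also the survey~\cite{BM}.

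The only earlier proof of the main theorem that we know is the one in~\cite{BJO}. It starts from a conjunctive normal form of the relation $S$ from which no literal can be deleted, and divides the clauses into two groups. One approximation argument shows that the first group leads to sets of lower dimension, and another that the second group defines the closure $\bar S$. These arguments rely on the minimality of the normal form, on a covering property of finite unions of varieties, and on the theorem that $\dim(\bar T\setminus T)<\dim(T)$ for non-empty semi-algebraic $T$.

Our proof needs none of these. Take any quantifier-free definition $\phi$ of $S$, and let $p_1,\dots,p_m$ be those of its polynomials that do not vanish identically on $S$. By continuity, $S$ is also defined by
\[
x\in\bar S\ \wedge\ \bigwedge_{i=1}^m\,(p_i\neq0\vee\phi).
\]
If $S$ is essentially convex, then this formula is already convex Horn. The reason is that a convex set on which $p_i$ vanishes meets $S$ in a set with a smaller affine hull, so that induction applies. The complete proof is in Section~\ref{sect:main}. Quantifier elimination is the only substantial theorem that it uses.

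The formula above also simplifies the dichotomy. In~\cite{BJO}, a separate case analysis is needed to show that a failure of essential convexity in a semi-linear relation is witnessed by rational points. In Section~\ref{sect:appl}, a single induction gives both this fact and the description of essentially convex semi-linear relations by Horn-DLR formulas. The matching hardness result, which is not used in Section~\ref{sect:main}, is proved in Section~\ref{sect:hard}.

The theorems reproved here are all due to~\cite{BJO}, and we keep several of the ideas of that paper: the induction on dimension, the convexity of $\bar S$, the use of $\phi$ itself in the conclusion of a clause, and the proofs of the easy implications. It is a standard fact that the boundary of a set lies in the zero sets of its defining polynomials; for semi-linear sets it appears in the proof of~\cite[Lemma~3.9]{BJO}. A related decomposition of certain semi-linear relations, as a convex set with lower-dimensional pieces removed, is given in~\cite{JT}. Our contribution is to build the clauses from the individual polynomials that do not vanish on $S$, and to obtain the drop in dimension from affine hulls.

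\section{Preliminaries}

\subsection{Constraint Satisfaction Problems}\label{sect:csp}

A formula is \emph{primitive positive} (pp) if it is built from atomic formulas by conjunction and existential quantification. For a structure $\Gamma$ with finitely many relations, $\Csp(\Gamma)$ asks whether a given pp-sentence holds in $\Gamma$. We write $(\Gamma,S)$ for $\Gamma$ expanded by a relation $S$. If $S$ is pp-definable in $\Gamma$, then substituting its definition reduces $\Csp((\Gamma,S))$ to $\Csp(\Gamma)$ in polynomial time.

Each linear equation or non-strict linear inequality with rational coefficients is pp-definable in $\lingamma$. To see this, clear denominators, move terms until both sides are sums of variables and of the constants $0$ and $1$, and introduce a quantified variable for each partial sum. The constant $0$ is defined by $z+z=z$.

\subsection{Semi-algebraic and semi-linear relations}\label{sect:prelims}

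A relation $S\subseteq\R^n$ is \emph{semi-algebraic} if it is first-order definable in $(\R;*,+,\leq)$ with real parameters. First-order formulas over $(\R;+,\leq)$ with rational parameters, and the relations that they define, are called \emph{semi-linear}. A \emph{rational linear} polynomial has degree at most one and coefficients in $\Q$. Equations and inequalities between such polynomials are viewed as semi-linear formulas, again by clearing denominators and moving terms.

\begin{thm}[Tarski and Seidenberg, see~\cite{BCR}; Ferrante and Rackoff~\cite{FR}]\label{thm:qe}
Each semi-algebraic relation is defined by a Boolean combination $\phi$ of inequalities $p\leq0$, where the $p$ are real polynomials. For a semi-linear relation, the polynomials can be chosen rational linear.
\end{thm}

We call such a $\phi$ a \emph{quantifier-free definition}. Its truth value at a point depends only on the signs ($-$, $0$, or $+$) of its polynomials at that point. If $\phi$ defines $S$, then the closure $\bar S$ is defined by
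\[
\bar\phi(x)\ \equiv\ \forall\epsilon>0\ \exists y.\ \Big(\phi(y)\wedge\bigwedge_{j=1}^n\big(x_j\leq y_j+\epsilon\ \wedge\ y_j\leq x_j+\epsilon\big)\Big),
\]
and $\bar\phi$ is semi-linear if $\phi$ is.

We write $[a,b]$ for the line segment from $a$ to $b$, and $\aff(S)$ for the affine hull of $S$. As in~\cite{BJO} and~\cite[Section~2.8]{BCR}, the \emph{dimension} $\dim(S)$ of a semi-algebraic set is the Krull dimension of the ring of polynomial functions on $S$, with $\dim(\emptyset)=-1$. We use only three basic properties: the dimension depends only on which polynomials vanish on $S$, it is monotone under inclusion, and it has its usual value on affine subspaces.

\section{Hardness}\label{sect:hard}

\begin{defi}
Two points $a,b\in S$ are \emph{witnesses} for $S\subseteq\R^n$ if $[a,b]\setminus S$ is infinite. They are \emph{rational witnesses} if moreover $a,b\in\Q^n$. The set $S$ is \emph{essentially convex} if it has no witnesses.
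\end{defi}

Convex sets are essentially convex, and so are finite intersections of essentially convex sets. For the next lemma we follow~\cite[Lemmas~3.4 and~3.5]{BJO} in rescaling a gap of $S$ to obtain approximate truth values, but we reduce directly from {\sc 3Sat}, which is NP-complete~\cite{GJ}.

\begin{lem}\label{lem:hard}
If a semi-algebraic relation $S$ has rational witnesses, then $\Csp((\lingamma,S))$ is NP-hard.
\end{lem}

\begin{proof}
Let $a,b$ be rational witnesses, and put $U=\{t\in[0,1]\mid a+t(b-a)\in S\}$. The set $[0,1]\setminus U$ is infinite, and by Theorem~\ref{thm:qe} it is a finite union of points and intervals. Hence it contains a maximal non-empty open interval $(\alpha,\beta)$. Since $0,1\in U$, maximality gives $\alpha,\beta\in\bar U$. Choose rationals $r<\alpha$ and $s>\beta$ such that $\alpha-r$ and $s-\beta$ are less than $(\beta-\alpha)/4$. Then $U$ meets both $(r,\alpha]$ and $[\beta,s)$. So the relation
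\[
T=\{t\in[0,1]\mid r+t(s-r)\in U\}
\]
is contained in $[0,\frac14)\cup(\frac34,1]$ and meets both of these intervals. It is pp-definable in $(\lingamma,S)$.

Given an instance of {\sc 3Sat}, impose $T(x)$ on each variable $x$, and read $x>\frac34$ as `true'. Represent the literals $x$ and $\neg x$ by the terms $x$ and $1-x$. A true literal then has a value above $\frac34$, and a false one a value in $[0,\frac14)$. Thus a clause is satisfied exactly when its three terms sum to at least $\frac34$. Only four fixed inequalities arise in this way, and each is pp-definable in $\lingamma$.
\end{proof}

\section{Essentially Convex Relations}\label{sect:main}

We first recall the class of formulas introduced in~\cite[Definition~4.1]{BJO}.

\begin{defi}
The \emph{convex Horn formulas} are generated by the following rules.
\begin{enumerate}[(H1)]
\item A formula that defines a closed convex semi-algebraic set is convex Horn.
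\item Let $\psi\equiv(p_1\neq0\vee\dots\vee p_k\neq0\vee\phi)$, where the $p_i$ are polynomials and $\phi$ defines $U\subseteq\R^n$. Then $\psi$ is convex Horn provided that, for each convex semi-algebraic set $C$ on which all $p_i$ vanish, the set $C\cap U$ has a convex Horn definition and has smaller dimension than the set defined by $\psi$.
\item A conjunction of finitely many convex Horn formulas is convex Horn.
\end{enumerate}
\end{defi}

We begin with the easy direction of the characterization.

\begin{prop}\label{prop:easy}
Convex Horn formulas define essentially convex sets.
\end{prop}

\begin{proof}
We use induction over the rules; (H1) and (H3) are clear. Let $\psi$ be as in (H2), let $a$ and $b$ satisfy $\psi$, and put $L=[a,b]$. If some $p_i$ does not vanish identically on $L$, then it has finitely many zeros on $L$, and $\psi$ holds at all other points of $L$. Otherwise we may take $C=L$ in (H2), so $L\cap U$ is essentially convex by induction. In this case $L\cap U$ is the set of points of $L$ that satisfy $\psi$. It contains $a$ and $b$, and hence all but finitely many points of $L$.
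\end{proof}

The converse rests on two observations, one geometric and one logical.

\begin{lem}\label{lem:hull}
Let $S$ be semi-algebraic and essentially convex. Then $\bar S$ is convex, and every polynomial that vanishes on $S$ vanishes on $\aff(S)$. In particular, $\dim(S)=\dim(\aff(S))$.
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$. For $a,b\in S$, the set $S\cap[a,b]$ is dense in $[a,b]$, so $[a,b]\subseteq\bar S$. By taking limits, the same inclusion holds for $a,b\in\bar S$. Thus $\bar S$ is convex, and therefore contains a simplex that spans $\aff(S)$. A polynomial that vanishes on $S$ vanishes on $\bar S$, hence on a non-empty open subset of $\aff(S)$, and hence on all of $\aff(S)$.
\end{proof}

\begin{lem}\label{lem:formula}
Let $\phi$ be a quantifier-free definition of a semi-algebraic relation $S$, and let $p_1,\dots,p_m$ be the polynomials of $\phi$ that do not vanish identically on $S$. Then $S$ is defined by
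\begin{equation}\label{eq:main}
\bar\phi\ \wedge\ \bigwedge_{i=1}^m\,(p_i\neq0\vee\phi).
\end{equation}
\end{lem}

\begin{proof}
Points of $S$ clearly satisfy~\eqref{eq:main}. Conversely, let $x$ satisfy~\eqref{eq:main}. If $p_i(x)=0$ for some $i$, then $\phi(x)$ holds. Otherwise, since $x\in\bar S$, there is a $y\in S$ so close to $x$ that each $p_i$ has the same sign at $x$ and at $y$. The remaining polynomials of $\phi$ vanish on $S$, hence on $\bar S$, and so at both $x$ and $y$. Thus $\phi(x)$ follows from $\phi(y)$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.6]{BJO}}]\label{thm:main}
For a semi-algebraic relation $S\subseteq\R^n$, essential convexity is equivalent to definability by a convex Horn formula. If $S$ is essentially convex and semi-linear, then the convex Horn formula can be chosen semi-linear.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:easy}. For the other, let $S$ be essentially convex, and let $\phi$ be any quantifier-free definition of $S$. We show by induction on $\dim(S)$ that~\eqref{eq:main} is convex Horn; by Lemma~\ref{lem:formula}, this suffices.

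The conjunct $\bar\phi$ is convex Horn by Lemma~\ref{lem:hull} and (H1). If $S=\emptyset$, then $m=0$ and there are no other conjuncts. Now consider a conjunct $\psi\equiv(p_i\neq0\vee\phi)$, and a convex semi-algebraic set $C$ on which $p_i$ vanishes. The set $C\cap S$ is semi-algebraic and essentially convex. By Lemma~\ref{lem:hull}, the polynomial $p_i$ vanishes on $\aff(C\cap S)$, while by its choice it does not vanish on all of $S$. Hence $\aff(C\cap S)\subsetneq\aff(S)$, and the same lemma gives
\[
\dim(C\cap S)<\dim(S).
\]
So $C\cap S$ has a convex Horn definition by induction. It also has smaller dimension than the set defined by $\psi$, because that set contains $S$. Therefore $\psi$ is convex Horn by (H2), and~\eqref{eq:main} is convex Horn by (H3).

If $S$ is semi-linear, choose $\phi$ with rational linear polynomials. Then~\eqref{eq:main} is a semi-linear formula.
\end{proof}

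\section{Applications}\label{sect:appl}

\subsection{Semi-linear constraint languages}

For semi-linear relations, the recursion in~\eqref{eq:main} unfolds into a familiar form. A \emph{Horn-DLR formula} is a finite conjunction of clauses
\[
p_1\neq0\vee\dots\vee p_k\neq0\vee p_0\leq0,
\]
where $k\geq0$ and all $p_i$ are rational linear. The choice $p_0=1$ gives the clauses that consist of disequalities only. A relation is \emph{Horn-DLR} if such a formula defines it. As in~\cite{BJO}, the algorithmic side of the dichotomy is supplied by the following result.

\begin{thm}[Jonsson and B\"ackstr\"om~\cite{JB}; Koubarakis~\cite{K}]\label{thm:tract}
Satisfiability over $\R$ of Horn-DLR formulas, with coefficients written in binary, can be decided in polynomial time.
\end{thm}

A \emph{rational polyhedron} is a set defined by finitely many inequalities $p\leq0$ with $p$ rational linear. By the Minkowski--Weyl theorem (see~\cite{Schrijver}), the non-empty rational polyhedra in $\R^n$ are exactly the sets $\conv(X)+\cone(Y)$ with $X,Y\subseteq\Q^n$ finite and $X\neq\emptyset$. Here $\conv(X)$ is the convex hull of $X$, and $\cone(Y)$ is the set of non-negative linear combinations of $Y$. The next lemma is a standard consequence; compare~\cite{Balas} and~\cite[Lemma~5.3]{BJO}.

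\begin{lem}\label{lem:polyhedron}
If $S$ is semi-linear and $\bar S$ is convex, then $\bar S$ is a rational polyhedron.
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$. By Theorem~\ref{thm:qe}, $S$ is a finite union of non-empty sets, each given by strict and non-strict rational linear inequalities. The closure of such a set is obtained by making all its inequalities non-strict. So $\bar S$ is a finite union of non-empty rational polyhedra $\conv(X_j)+\cone(Y_j)$. With $X=\bigcup_jX_j$ and $Y=\bigcup_jY_j$, we get $\bar S\subseteq\conv(X)+\cone(Y)$. For the reverse inclusion, note that $\conv(X)\subseteq\bar S$, and that for $z\in\bar S$, $x\in X_j$, $y\in Y_j$, and $t\geq0$ we have
\[
z+ty=\lim_{\epsilon\downarrow0}\Big((1-\epsilon)z+\epsilon\big(x+\tfrac{t}{\epsilon}\,y\big)\Big)\in\bar S.\qedhere
\]
\end{proof}

We can now prove Theorem~5.4 of~\cite{BJO} together with the statement on rational witnesses from Lemma~3.9 of that paper.

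\begin{thm}\label{thm:semilinear}
For a semi-linear relation $S$, the following are equivalent.
\begin{enumerate}[(1)]
\item $S$ is Horn-DLR.
\item $S$ is essentially convex.
\item $S$ has no rational witnesses.
\end{enumerate}
\end{thm}

\begin{proof}
For (1)$\Rightarrow$(2), it suffices to consider a single clause and two points $a,b$ that satisfy it. If one of $p_1,\dots,p_k$ does not vanish identically on $[a,b]$, then the clause fails in at most one point of $[a,b]$. Otherwise $p_0\leq0$ holds at $a$ and $b$, and so on the whole segment. The implication (2)$\Rightarrow$(3) is trivial.

We prove (3)$\Rightarrow$(1) by induction on $\dim(\aff(S))$; the empty set is defined by $1\leq0$. Let $\phi$ be a quantifier-free definition of $S$ with rational linear polynomials. We first observe that the rational points of $S$ are dense in $S$. Indeed, for $x\in S$, the polynomials of $\phi$ that vanish at $x$ define an affine subspace $F$ by rational equations. Rational points are dense in $F$, and every point of $F$ close enough to $x$ gives the polynomials of $\phi$ the same signs as $x$ does, and so lies in $S$.

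By (3), each segment between rational points of $S$ lies in $\bar S$. Taking limits shows that $\bar S$ is convex. By Lemma~\ref{lem:polyhedron}, it is defined by a conjunction $\chi$ of non-strict rational linear inequalities.

Let $p_1,\dots,p_m$ be as in Lemma~\ref{lem:formula}, and put $S_i=\{x\in S\mid p_i(x)=0\}$. Since $p_i$ is rational linear, $S_i$ is semi-linear, and any witnesses for $S_i$ are witnesses for $S$. So $S_i$ satisfies (3). Moreover, $p_i$ vanishes on $\aff(S_i)$ but not on all of $S$, so $\aff(S_i)\subsetneq\aff(S)$. By induction, $S_i$ has a Horn-DLR definition $\theta_i$. Lemma~\ref{lem:formula} now shows that $S$ is defined by
\[
\chi\ \wedge\ \bigwedge_{i=1}^m\,(p_i\neq0\vee\theta_i).
\]
Distributing each literal $p_i\neq0$ over the clauses of $\theta_i$ gives a Horn-DLR formula.
\end{proof}

\begin{thm}[{\cite[Theorem~5.2]{BJO}}]\label{thm:dichotomy}
Let $\Gamma$ be an expansion of $\lingamma$ by finitely many semi-linear relations. If all of them are essentially convex, or equivalently Horn-DLR, then $\Csp(\Gamma)$ is in P. Otherwise, $\Csp(\Gamma)$ is NP-complete.
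\end{thm}

\begin{proof}
In the first case, replace each constraint by a fixed Horn-DLR definition and apply Theorem~\ref{thm:tract}. In the second case, some relation has rational witnesses by Theorem~\ref{thm:semilinear}, so $\Csp(\Gamma)$ is NP-hard by Lemma~\ref{lem:hard}. For membership in NP, fix a quantifier-free definition with rational linear polynomials for each relation. For each constraint, guess signs of its polynomials that make it true. The resulting system is a Horn-DLR formula, since $p<0$ means $p\leq0\wedge p\neq0$, and so it can be tested by Theorem~\ref{thm:tract}.
\end{proof}

\subsection{Generalized linear programming}

In the generalized linear programming problem of~\cite{BJO}, an instance of $\Csp(\Gamma)$ comes with a rational vector $c$ and a rational number $M$, and one asks for a solution $x$ with $c^Tx\geq M$. The extra condition is one more Horn-DLR clause, and it is vacuous for $c=0$ and $M=0$. Hence Theorem~\ref{thm:dichotomy} and its proof apply to this problem as well.

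\section{Open Problems}

It is asked in~\cite{BJO} whether an essentially convex semi-algebraic relation $S$ can make $\Csp((\lingamma,S))$ NP-hard. Our arguments do not answer this. Formula~\eqref{eq:main} describes $S$ through its closure and through essentially convex sets of lower dimension, but it gives no algorithm for the closed convex sets that appear along the way. We have also made no attempt to keep definitions small. The recursion in Theorem~\ref{thm:semilinear} may branch on every polynomial at every step, and it would be interesting to know how much longer than a given quantifier-free definition a Horn-DLR definition may have to be.

\begin{thebibliography}{99}

\bibitem{Balas}
E.~Balas.
Disjunctive programming: properties of the convex hull of feasible points.
\emph{Discrete Applied Mathematics}, 89:3--44, 1998.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
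Springer, 1998.

\bibitem{BJO09}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
Semilinear program feasibility.
In \emph{Automata, Languages and Programming (ICALP 2009)}. Springer, 2009.

\bibitem{BJO}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
Essential convexity and complexity of semi-algebraic constraints.
\emph{Logical Methods in Computer Science}, 8(4:5):1--25, 2012. arXiv:1210.0420.

\bibitem{BM}
M.~Bodirsky and M.~Mamino.
Constraint satisfaction problems over numeric domains.
In \emph{The Constraint Satisfaction Problem: Complexity and Approximability}, volume~7 of Dagstuhl Follow-Ups, pages 79--111, 2017.

\bibitem{FR}
J.~Ferrante and C.~Rackoff.
A decision procedure for the first order theory of real addition with order.
\emph{SIAM Journal on Computing}, 4(1):69--76, 1975.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
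Freeman, 1979.

\bibitem{JB}
P.~Jonsson and C.~B\"ackstr\"om.
A unifying approach to temporal constraint reasoning.
\emph{Artificial Intelligence}, 102(1):143--155, 1998.

\bibitem{JT}
P.~Jonsson and J.~Thapper.
Constraint satisfaction and semilinear expansions of addition over the rationals and the reals.
\emph{Journal of Computer and System Sciences}, 82(5):912--928, 2016. arXiv:1506.00479.

\bibitem{K}
M.~Koubarakis.
Tractable disjunctions of linear constraints: basic results and applications to temporal reasoning.
\emph{Theoretical Computer Science}, 266:311--339, 2001.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
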